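\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\Arf}{\operatorname{Arf}}
\let\phi=\varphi

\begin{document}
\title[Spin mapping class groups by attaching handles]
{Generating the spin mapping class group\\ by attaching handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamenst\"adt found $2g+1$ Dehn twists which generate the stabilizer of
a $\Z/2\Z$-spin structure on a closed surface of genus $g$, where
$g\geq 3$ for odd parity and $g\geq 4$ for even parity. We give a short
proof which derives both cases from one proposition about attaching a
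handle to a subsurface. The same tools recover her six generators for
the stabilizer of an odd $\Z/4\Z$-spin structure in genus $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geq 3$ and let
$r\geq 2$ divide $2g-2$. A $\Z/r\Z$-spin structure $\phi$ is a first
cohomology class of the unit tangent bundle, with coefficients in
$\Z/r\Z$, whose value on the fibre is $1$. It assigns a winding number
$\phi(x)$ to each oriented simple closed curve $x$. For nonseparating
$x$, the Dehn twist $T_x$ lies in the stabilizer $\Mod(\Sigma_g)[\phi]$
of $\phi$ in the mapping class group exactly when $\phi(x)=0$. If $r$
is even, the spin structures form two orbits, called even and odd, so
it is enough to find generators for one stabilizer of each parity.

The generators are twists about curve systems of the following shape.

\begin{defi}
A \emph{chain} is a sequence of simple closed curves in which
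consecutive curves cross once and all other pairs are disjoint. A
\emph{star} consists of a simple closed curve $c$ and of pairwise
disjoint chains, its \emph{arms}. The first curve of each arm crosses
$c$ once, and the other curves miss $c$.
\end{defi}

The lengths of the arms and their cyclic order along $c$ determine a
regular neighborhood of the star. We place the star on a closed surface
by capping the boundary of this neighborhood with disks. Consider the
stars whose arms, in cyclic order, are
\begin{align*}
\mathcal C_g&:\ (u_1,v_1),\ (d),\ (u_2,v_2),\ (d'),\
  (u_3,v_3),\dots,(u_{g-1},v_{g-1}) && (g\geq 3),\\
\mathcal V_g&:\ (u_1,v_1),\ (d),\ (w_1,\dots,w_5),\
  (u_2,v_2),\dots,(u_{g-3},v_{g-3}) && (g\geq 4).
\end{align*}
Each has $2g+1$ curves and lies on $\Sigma_g$. These are the systems of
the same name in \cite{Ham21}, where $c,d,d'$ are called $c_0,d_1,d_2$
and $w_1,\dots,w_5$ are called $c_5,\dots,c_1$.

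The curves other than $d'$, respectively $w_5$, form a basis of
homology, and their neighborhood is the complement of a disk. Hence a
unique $\Z/2\Z$-spin structure vanishes on them. It vanishes on the
remaining curve as well, because $d'=d$ and $w_5=d+w_1+w_3$ in homology
mod $2$.

\begin{theo}[Hamenst\"adt]\label{main}
\begin{enumerate}
\item For $g\geq 3$, the $\Z/2\Z$-spin structure $\phi$ which vanishes
on $\mathcal C_g$ is odd, and the twists about the curves of
$\mathcal C_g$ generate $\Mod(\Sigma_g)[\phi]$.
\item For $g\geq 4$, the $\Z/2\Z$-spin structure $\phi$ which vanishes
on $\mathcal V_g$ is even, and the twists about the curves of
$\mathcal V_g$ generate $\Mod(\Sigma_g)[\phi]$.
\end{enumerate}
\end{theo}

Hirose \cite{Hi02,Hi05} had earlier generated these groups by explicit
products of twists. For $g\geq 5$ and all $r$, Calderon and Salter
\cite{CS21,CS23} found generating sets of twists, building on
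\cite{Sa19} and on the Johnson filtration. Bianchi \cite{Bi26} derived
a presentation of the even group from a simply connected complex of cut
systems. His generators agree with those above for $g=4$.

Let $\mathcal E_6$ be the star on $\Sigma_3$ obtained by deleting $d'$
from $\mathcal C_3$. We also reprove the second result of \cite{Ham21}.

\begin{theo}[Hamenst\"adt]\label{main4}
The $\Z/4\Z$-spin structure $\Phi$ on $\Sigma_3$ which vanishes on
$\mathcal E_6$ is odd, and the twists about the curves of
$\mathcal E_6$ generate $\Mod(\Sigma_3)[\Phi]$.
\end{theo}

Here is the plan. Let $\Gamma$ be the group generated by the given
twists, and call a subsurface \emph{full} if $\Gamma$ contains its spin
mapping class group. In Section \ref{graph} we show that the
nonseparating curves with $\phi=1$, joined when they cross once, form a
connected graph. Section \ref{action} deduces that a full subsurface
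stays full when we attach a handle along two curves whose twists lie in
$\Gamma$, provided the parity does not change. In Section \ref{odd} we
find a full subsurface of genus two and attach the arms of
$\mathcal C_g$ one at a time. The even case, in Section \ref{even},
takes one more observation: an odd full subsurface of genus three
contains an even one of genus two, from which we can start again.
Theorem \ref{main4} is proved in Section \ref{four}.

Two choices account for the brevity. First, a single Dehn twist moves a
vertex of our graph to a neighbor, so we do not need the involutions
which \cite{Ham21} takes from the Artin group of type $E_6$. Second, we
enlarge subsurfaces of a fixed surface instead of inducting over closed
surfaces. This removes the two auxiliary systems of $3g-2$ curves in
\cite{Ham21}, as well as the additional graphs and the separate
induction used there for even parity. We rely only on the classical
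facts recalled in Sections \ref{twists} and \ref{spin}.

The idea of acting on curves with $\phi=1$ and describing their
stabilizers by the Birman sequence is Hamenst\"adt's. Our connectivity
proof adapts the argument with pairs of pants in Section 2 of
\cite{Ham21}, which she credits to her referee and which uses a method
of Putman \cite{Put08}. Edges given by one crossing appear in
\cite{Bi26}. The use of disk pushing follows \cite{Sa19}, and
Proposition \ref{handle} is an analogue, valid from genus two on, of
the stabilization of subsurfaces of genus at least five in \cite{CS23}.

\section{A graph of curves with spin value one}\label{graph}

After recalling some standard material, we introduce the only graph
needed in this paper. Surfaces are compact, connected and oriented, and
curves are simple and closed. Homology has coefficients in $\Z/2\Z$
unless stated otherwise, and $x\cdot y$ is the intersection form. We
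write $N(\cdots)$ for a regular neighborhood.

\subsection{Dehn twists}\label{twists}

We use the change of coordinates principle, the lantern relation, the
Birman exact sequences and the following facts. See Chapters 1, 3, 4, 5
and 9 of \cite{FM12}.

\begin{enumerate}
\item[(A)] If $x,y$ cross once, then $T_xT_y(x)=y$. A chain
$x_1,\dots,x_n$ defines a homomorphism $\sigma_i\mapsto T_{x_i}$ on the
braid group $B_{n+1}$. The product of the twists about the boundary
curves of $N(x_1,\dots,x_n)$ is $(T_{x_1}^2T_{x_2}\cdots T_{x_n})^k$,
with $k=2n$ for even $n$ and $k=n$ for odd $n$.
\item[(B)] (Humphries) Let $S$ have genus $h\geq 2$ and at most one
boundary component. Let $x_1,\dots,x_{2h}$ be a chain in $S$ and $x_0$
a boundary curve of $N(x_1,x_2,x_3)$. Then $T_{x_0},\dots,T_{x_{2h}}$
generate $\Mod(S)$. The curve $x_0$ crosses $x_4$ once, misses the
other $x_i$, and bounds a pair of pants with $x_1,x_3$.
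\item[(C)] The stabilizer of $\{1,\dots,k\}$ in $B_n$ is generated by
$\sigma_k^2$ and the $\sigma_i$ with $i\neq k$. (The group they
generate contains Artin's generators of the pure braid group.)
\end{enumerate}

\subsection{Spin structures}\label{spin}

For the rest of this section, $S$ has at most one boundary component.
By \cite{HJ89}, the values of a spin structure $\phi$ on curves forming
a basis of $H_1(S;\Z)$ determine $\phi$ and can be chosen freely.
Reversing a curve changes the sign of $\phi$, and
\begin{equation}\label{linear}
\phi(T_xy)=\phi(y)+\iota(y,x)\phi(x),
\end{equation}
where $\iota$ is the algebraic intersection number.

For $r=2$, the formula $q(x)=\phi(x)+1$ identifies spin structures with
\emph{quadratic forms}, that is, with functions $q:H_1(S)\to\Z/2\Z$
such that $q(x+y)=q(x)+q(y)+x\cdot y$ \cite{J80}. We work with $q$ from
now on. For nonseparating $x$, the twist $T_x$ preserves $q$ if and
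only if $q(x)=1$, while $T_x^2$ always does. The parity is
$\Arf(q)=\sum_i q(a_i)q(b_i)$, for any symplectic basis $a_i,b_i$.

\begin{lemma}\label{change}
\begin{enumerate}
\item $\Mod(S)$ is transitive on the quadratic forms of each parity.
\item Let $X$ be the union of two curves crossing once, or a
nonseparating simple loop based on $\partial S$. If $f\in\Mod(S)$ and
$q\circ f=q$ on $H_1(X)$, then some element of $\Mod(S)[q]$ agrees with
$f$ on $X$.
\end{enumerate}
\end{lemma}
\begin{proof}
Any quadratic form can be written as $q'(x)=q(x)+z\cdot x$, and
expanding the definition gives $\Arf(q')=\Arf(q)+q(z)$. Represent $z$
by a curve. If the parities agree, then $q(z)=0$ and $q'=q\circ T_z$ by
\eqref{linear}. This proves (1). For (2) take $q'=q\circ f$. Then $z$
is orthogonal to $H_1(X)$, so the curve $z$ can be chosen in the
connected surface $S-X$. The element $fT_z^{-1}$ is as required.
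\end{proof}

\subsection{Connectivity}

Let $\mathcal G$ be the graph whose vertices are the isotopy classes of
nonseparating curves $x\subset S$ with $q(x)=0$, that is, with
$\phi(x)=1$. Two vertices are neighbors if they cross once.

\begin{proposition}\label{connected}
If $S$ has genus $h\geq 3$, then $\mathcal G$ is connected.
\end{proposition}
\begin{proof}
Disjoint vertices $x,y$ have a common neighbor. Indeed, some curve $z$
crosses each of them once, so does $T_xz$, and by \eqref{linear} one of
$z,T_xz$ is a vertex.

Call a pair of pants \emph{good} if its boundary curves are
nonseparating. The three values of $q$ on these curves add up to zero,
so one of the curves is a vertex. Thus a good pair of pants $P$ singles
out a component $C(P)$ of $\mathcal G$, and $C(P)=C(P')$ if $P,P'$ have
disjoint interiors.

Take $x_0,\dots,x_{2h}$ as in (B) and let $P$ be bounded by
$x_0,x_1,x_3$. The twist $T_{x_i}$ preserves $P$ unless $i=2$ or $4$.
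In these cases $P\cup N(x_i)$ is a two-holed torus with the
nonseparating boundary curve $x_0$ or $x_1$. Its complement is
therefore connected, of genus $h-2\geq 1$. Joining that boundary curve
by an arc to a nonseparating curve of the complement, we find a good
pair of pants $P_i$ in the complement. As $T_{x_i}$ fixes $P_i$,
\[C(fP)=C(fP_i)=C(fT_{x_i}^{\pm1}P)\quad\text{for all }f\in\Mod(S).\]
By (B), the component $C(fP)$ does not depend on $f$. Every vertex has
the form $f(x_1)$ and hence lies in this component.
\end{proof}

\begin{corollary}\label{criterion}
Let $S$ have genus at least $3$, let $\Gamma\leq H\leq\Mod(S)[q]$, and
let $b$ be a vertex of $\mathcal G$. If $\Gamma$ contains the
stabilizer of $b$ in $H$ and the orbit $\Gamma b$ contains every
neighbor of $b$, then $\Gamma=H$.
\end{corollary}
\begin{proof}
The orbit $\Gamma b$ is closed under passing to neighbors, so it
contains all vertices. Hence every $f\in H$ can be multiplied by an
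element of $\Gamma$ so as to fix $b$.
\end{proof}

\section{The action on the graph and attaching a handle}\label{action}

This section contains the inductive step. Fix a quadratic form $q$ on
$\Sigma_g$ and a subgroup $\Gamma\leq\Mod(\Sigma_g)[q]$. Mapping
classes of a subsurface $S$ are extended by the identity. Those whose
extension lies in $\Gamma$ form a group $\Gamma(S)\leq\Mod(S)$, and we
simply say that they lie in $\Gamma$.

\begin{definition}
A subsurface $S$ with connected boundary is \emph{full} if
$\Gamma(S)=\Mod(S)[q]$.
\end{definition}

Fullness passes to smaller subsurfaces with connected boundary. If the
complement of a disk is full, then $\Gamma=\Mod(\Sigma_g)[q]$.

Let $S$ be a subsurface of genus $h\geq 2$ with connected boundary, and
let $u$ be a curve which meets $S$ in a single arc. Then
$S'=S\cup N(u)$ has two boundary curves $b,b'$. Close up the arc along
the segment of $\partial S$ which faces $b$. This gives a simple loop
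$\alpha$ in $S$, based at a point $*$ of that segment. Let $\bar u$ be
the underlying curve. The curves $u,\bar u,b$ bound a pair of pants.

Cap the boundary curve $b$ of $S'$ by a disk with center $p$. The
result $\hat S$ is $S$ with a collar added, and
$\pi_1(\hat S,p)=\pi_1(S,*)$. The \emph{disk pushing group} $\Pi$ is
the kernel of $\Mod(S')\to\Mod(\hat S)$. By the Birman sequence it is a
central extension
\[1\to\langle T_b\rangle\to\Pi\to\pi_1(S,*)\to 1.\]
A simple loop $\beta$ through $p$ lifts to
$D(\beta)=T_{\beta_L}T_{\beta_R}^{-1}\in\Pi$, where
$\beta_L,\beta_R\subset S'$ are the parallel curves to its left and
right. We have $fD(\beta)f^{-1}=D(f\beta)$ for $f\in\Mod(S')$.

The next lemma does the work for which \cite{Ham21} uses relations of
type $D_n$ from \cite{Ma00}. Part (3) is only needed in Section
\ref{four}.

\begin{lemma}\label{push}
Assume that $T_u,T_{\bar u}\in\Gamma$ and that the $\Gamma(S)$-orbit of
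$\alpha$ generates $\pi_1(S,*)$.
\begin{enumerate}
\item $\Pi\subset\Gamma\langle T_b\rangle$.
\item If $Y\subset S$ is a subsurface with $\chi(Y)=-2$ whose boundary
curves lie in the $\Gamma(S)$-orbit of $\bar u$, then $T_b^2\in\Gamma$.
\item $T_{\partial S}T_{b'}^{-1}T_b^{\chi(S)}\in\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $\Gamma$ contains $D(\alpha)=(T_uT_{\bar u}^{-1})^{\pm1}$ and
hence $D(f\alpha)$ for all $f\in\Gamma(S)$. This gives (1). Since $T_b$
is central, $\Gamma$ also contains $[\Pi,\Pi]$.

The group $\Pi$ induces all inner automorphisms of $\pi_1(\hat S,p)$.
So modulo $[\Pi,\Pi]$, the element $D(\beta)$ depends only on the
oriented curve in $\hat S$ underlying $\beta$, and reversing the curve
inverts it. We claim that if $Y\subset S$ is a union of essential pairs
of pants, with $\partial Y$ oriented so that $Y$ lies to the left, then
\begin{equation}\label{euler}
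\prod_{x\subset\partial Y}D(x)\equiv T_b^{-\chi(Y)}\pmod{[\Pi,\Pi]}.
\end{equation}
If $Y$ is a single pair of pants, isotope it in $\hat S$ to contain the
capping disk. Take the three standard loops $\beta_i$ from $p$ around
its boundary curves. Then the $(\beta_i)_R$ and $b$ bound a four-holed
sphere, and the lantern relation there reads
$D(\beta_1)D(\beta_2)D(\beta_3)=T_b$, for a suitable numbering. In
general, multiply these relations over the $-\chi(Y)$ pairs of pants.
The interior curves cancel, and \eqref{euler} follows.

In case (2), each factor on the left of \eqref{euler} is represented by
some $D(f\alpha)^{\pm1}\in\Gamma$. For (3) take $Y=S$. A loop through
$p$ around the collar gives $D(\partial S)=T_{\partial S}T_{b'}^{-1}$.
\end{proof}

We check the assumption on $\alpha$ in two situations. The first is a
special case of Lemma 9.3 of \cite{Sa19} and goes back to \cite{PV96}.

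\begin{lemma}\label{orbit}
The $\Gamma(S)$-orbit of $\alpha$ generates $\pi_1(S,*)$ in each of the
following cases.
\begin{enumerate}
\item $S$ deformation retracts onto a chain $x_1,\dots,x_{2h}$ whose
twists lie in $\Gamma$, and $\alpha$ is $x_1$, joined to $*$ by an arc
which misses the other $x_i$.
\item $S$ is full and $q(\alpha)=1$. In this case the orbit contains,
up to inversion, every simple loop with $q=1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A$ be the subgroup generated by the orbit.

(1) Let $G_i$ be the union of the arc and $x_1,\dots,x_i$. Then
$\pi_1(G_1)\subset A$. If $\pi_1(G_i)\subset A$, choose a loop $\beta$
in $G_i$ which crosses $x_{i+1}$ once. The loop
$T_{x_{i+1}}(\beta)\beta^{-1}\in A$ follows $\beta$ to the crossing,
runs once around $x_{i+1}$ and returns. Hence
$\pi_1(G_{i+1})\subset A$.

(2) The description of the orbit follows from change of coordinates and
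Lemma \ref{change}. As nonseparating simple loops generate
$\pi_1(S,*)$, it remains to consider such a loop $\beta$ with
$q(\beta)=0$. The surface $S-\beta$ contains a one-holed torus and
hence a curve with $q=1$. Joining this curve to $*$ gives a simple loop
$\beta'$ which meets $\beta$ only at $*$, with $\beta\cdot\beta'=0$.
For suitable orientations $\beta\beta'$ is simple as well. Both
$\beta'$ and $\beta\beta'$ have $q=1$, so $\beta\in A$.
\end{proof}

Now let $v$ be a curve which misses $S$ and crosses $u$ once. We say
that $S^+=S\cup N(u,v)$ arises from $S$ by \emph{attaching the pair
$(u,v)$}. It has genus $h+1$ and connected boundary. The curves $b$ and
$v$ cross once and span the orthogonal complement of $H_1(S)$ in
$H_1(S^+)$. In particular, the class of $b$ is the unique element of
$u+H_1(S)$ orthogonal to $H_1(S)$.

\begin{proposition}\label{handle}
Let $S$ be full, of genus at least two, and let $S^+$ arise by
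attaching a pair $(u,v)$ with $T_u,T_v\in\Gamma$. If $q(b)=0$, then
$S^+$ is full and has the same parity as $S$.
\end{proposition}
\begin{proof}
The parities differ by $q(b)q(v)=0$. Since $q(\bar u)=q(u)+q(b)=1$,
Lemma \ref{orbit}(2) shows that Lemma \ref{push} applies. As $h\geq 2$,
the curve $\bar u$ lies in the boundary of a two-holed torus
$Y\subset S$. The other boundary curve is homologous to $\bar u$ and
therefore in its orbit. Thus
\[\Pi\subset\Gamma\langle T_b\rangle\quad\text{and}\quad
T_b^2\in\Gamma.\]
We verify the conditions of Corollary \ref{criterion} for
$\Gamma(S^+)\leq H=\Mod(S^+)[q]$ and the vertex $b$.

\emph{The stabilizer.} Cut $S^+$ along $b$ and collapse the two new
boundary curves to marked points $p,p'$, with $p$ on the side of $S'$.
We obtain $S$ with a collar, in which $v$ is an arc from $p$ to $p'$.
Modulo its central subgroup $\langle T_b\rangle$, the stabilizer of $b$
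in $\Mod(S^+)$ is the mapping class group of this marked surface. By
the Birman sequence, the latter is the product of the normal subgroup
of surface braids on $\{p,p'\}$ with $\Mod(S)$.

The group of surface braids is generated by the image of $\Pi$ and the
half twist $\sigma$ along $v$. Indeed, $\Pi$ and $\sigma^2$ give all
motions of $p$ with $p'$ at rest, and their conjugates by $\sigma$ give
all motions of $p'$. The half twist is induced by
$(T_b^2T_v)^2\in\Gamma$, since this element fixes $b$, is supported in
$N(b,v)$, and has the boundary twist of $N(b,v)$ as its square.

Consequently every $f\in\Mod(S^+)$ which fixes $b$ can be written as
\begin{equation}\label{decompose}
f=\gamma\,T_b^k\,m,\qquad \gamma\in\Gamma,\ k\in\Z,\ m\in\Mod(S).
\end{equation}
If $f$ preserves $q$, then so does $T_b^km$. Since
$q(T_b^kmv)=q(T_b^kv)=q(v)+k$, the exponent $k$ is even. Then $m$
preserves $q$ and lies in $\Gamma$ because $S$ is full. Hence
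$f\in\Gamma$.

\emph{The neighbors.} One neighbor of $b$ is $T_vb$. If $e$ is any
neighbor, Lemma \ref{change} yields $f\in H$ with $f(b)=b$ and
$f(T_vb)=e$. We have just seen that $f\in\Gamma$, so $e$ lies in the
orbit of $b$.
\end{proof}

\section{The spin mapping class group of odd parity}\label{odd}

Here we find a first full subsurface, for both systems at once, and
deduce the first part of Theorem \ref{main}. Let $\Gamma$ be generated
by the twists about $\mathcal C_g$ or about $\mathcal V_g$, and let $q$
equal $1$ on all curves of the system. Put
\[S_2=N(d,c,u_1,v_1).\]
Let $a\subset S_2$ be the boundary curve of $N(d,c,u_1)$ which runs
along the segment of $c$ between the adjacent curves $u_1$ and $d$. It
crosses $v_1$ once and misses all other curves of the system. We have
$q(a)=q(d+u_1)=0$. The symplectic basis $d,c,a,v_1$ shows that $S_2$ is
odd.

\begin{lemma}\label{genus2}
$\Mod(S_2)[q]$ is generated by $T_d,T_c,T_{u_1},T_{v_1}$ and $T_a^2$.
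\end{lemma}
\begin{proof}
By (A) and (B), the chain $d,c,u_1,v_1,a$ defines a surjection
$B_6\to\Mod(S_2)$. By (C), the listed elements generate a subgroup of
index at most $6$. It is contained in $\Mod(S_2)[q]$, whose index is
the number of odd forms in genus two, namely $6$.
\end{proof}

\begin{lemma}\label{start}
The surface $S_2$ is full.
\end{lemma}
\begin{proof}
We have to show that $T_a^2\in\Gamma$. Consider the subsystem
\[\mathcal R=(d,c,u_2,v_2,d')\subset\mathcal C_g\qquad\text{or}\qquad
\mathcal R=(d,c,w_1,\dots,w_5)\subset\mathcal V_g.\]
Its neighborhood has two boundary curves. All remaining arms cross $c$
in one segment, both sides of which face the same boundary curve. The
other boundary curve therefore bounds a disk complementary to the whole
star. Let $S$ be the union of $N(\mathcal R)$ and this disk. It has
connected boundary and deformation retracts onto the chain obtained by
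deleting the last curve of $\mathcal R$. By Lemma \ref{orbit}(1), we
can apply Lemma \ref{push} to $S$, with $u=u_1$, $\bar u=d$ and $b=a$.

For $\mathcal C_g$, the curves $d,d'$ cut $S$ into a pair of pants
containing $\partial S$ and a two-holed torus $Y$. For $\mathcal V_g$,
the curves $d,w_1,w_3,w_5$ cut $S$ into a five-holed sphere containing
$\partial S$ and a four-holed sphere $Y$. In both cases $\chi(Y)=-2$.
By (A), all curves of $\mathcal R$ lie in one $\Gamma(S)$-orbit. So
Lemma \ref{push}(2) gives $T_a^2\in\Gamma$.
\end{proof}

\begin{lemma}\label{arm}
Suppose that a subsystem containing $d,c,u_1,v_1$ has a full
neighborhood $S$. Let $u,v$ be the first two curves of an arm which has
no curve in this subsystem. Then $S\cup N(u,v)$ is full and has the
same parity as $S$.
\end{lemma}
\begin{proof}
Both $u$ and $d$ cross $c$ and no other curve of the subsystem. Hence
$b$ has the class $u+d$, so $q(b)=0$ and Proposition \ref{handle}
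applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Attach the arms $(u_2,v_2),\dots,(u_{g-1},v_{g-1})$ to $S_2$ in turn.
The result is the complement of a disk in $\Sigma_g$. By Lemmas
\ref{start} and \ref{arm} it is odd and full.
\end{proof}

\section{The spin mapping class group of even parity}\label{even}

We turn to $\mathcal V_g$. By Lemmas \ref{start} and \ref{arm}, the
surface $S_3=S_2\cup N(w_1,w_2)$ is odd and full. Passing to
$S_4=S_3\cup N(w_3,w_4)$ changes the parity, so this step is not
covered by Proposition \ref{handle}. We build $S_4$ in a different
order instead.

\begin{lemma}\label{reorder}
The surface $S_4$ is even and full.
\end{lemma}
\begin{proof}
Let $y\subset S_3$ be a boundary curve of $N(v_1,u_1,c)$. Then
$q(y)=q(v_1+c)=0$. Of the curves in the chain
$a,v_1,u_1,c,w_1,w_2,w_3,w_4$, it crosses only $a$ and $w_1$, once
each. Applying $T_y$ gives the following chain in $S_4$, with the
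values of $q$ computed from \eqref{linear}.
\[
\begin{array}{c|cccccccc}
 &x_1&x_2&x_3&x_4&x_5&x_6&x_7&x_8\\ \hline
\text{curve}&T_ya&v_1&u_1&c&T_yw_1&w_2&w_3&w_4\\
q&1&1&1&1&0&1&1&1
\end{array}
\]
The curves $x_1,\dots,x_6$ lie in the full surface $S_3$. Hence
$T_{x_1}\in\Gamma$, and the genus two surface $E=N(x_3,x_4,x_5,x_6)$ is
full. It is even, since
\[q(x_3)q(x_4)+q(x_3+x_5)q(x_6)=1+1=0.\]
Attach to $E$ first the pair $(x_7,x_8)$ and then the pair $(x_2,x_1)$.
The twists about these four curves lie in $\Gamma$. The class of $b$ is
$x_3+x_5+x_7$ in the first step and $x_2+x_4+x_6+x_8$ in the second,
and $q$ vanishes on both. By Proposition \ref{handle}, the surface
$N(x_1,\dots,x_8)\subset S_4$ is even and full. Like $S_4$, it has
genus four and connected boundary, so the two are isotopic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Attach the arms $(u_2,v_2),\dots,(u_{g-3},v_{g-3})$ to $S_4$ in turn.
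The result is the complement of a disk in $\Sigma_g$. By Lemmas
\ref{reorder} and \ref{arm} it is even and full.
\end{proof}

\section{The $\Z/4\Z$-spin mapping class group in genus 3}\label{four}

We prove Theorem \ref{main4} by the argument of Proposition
\ref{handle}, after a coset count in genus two. Let $\Gamma$ be
generated by the twists about $\mathcal E_6$, so that
$\Gamma\leq H=\Mod(\Sigma_3)[\Phi]$. The reduction of $\Phi$ mod $2$
gives the odd form $q$ of $\mathcal C_3$.

Take $S=S_2$ and $a$ as in Section \ref{odd}. Let $b$ be the analogue
of $a$ for the arm $(u_2,v_2)$. By Lemma \ref{orbit}(1), Lemma
\ref{push} applies with $u=u_2$ and $\bar u=d$. The complement of $S'$
is an annulus, so $T_{b'}=T_b$. Moreover $T_{\partial S}\in\Gamma$ by
(A). Lemma \ref{push}(3) now gives $T_b^4\in\Gamma$. Exchanging the
roles of the two arms gives $T_a^4\in\Gamma$.

\begin{lemma}\label{cosets}
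We have $\Gamma(S)=\Mod(S)[\Phi]$, and $\Mod(S)$ is transitive on the
odd $\Z/4\Z$-spin structures on $S$.
\end{lemma}
\begin{proof}
Write $\sigma_1,\dots,\sigma_4$ for the twists about $d,c,u_1,v_1$ and
put $t=T_a^2$. By Lemma \ref{genus2} these elements generate
$L=\Mod(S)[q]$.

There are $16$ spin structures mod $4$ on $S$ which reduce to $q$. If
$q(y)=0$, then $T_y^2\in L$ adds to each of them the function
$x\mapsto 2(x\cdot y)$. Such curves $y$ span $H_1(S)$, so $L$ permutes
the $16$ structures transitively. With Lemma \ref{change}(1) this
proves the second claim. For the first, it now suffices to show that
$L/\Gamma(S)$ has at most $16$ elements.

The element $\Delta=(t\sigma_4)^2$ commutes with $t$ and $\sigma_4$.
Its square is the boundary twist of $N(a,v_1)$. The complement of this
torus in $\Sigma_3$ is isotopic to $N(d,c,u_2,v_2)$, so
$\Delta^2\in\Gamma$ by (A). Squaring $\sigma_4t\sigma_4=\Delta t^{-1}$
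and using $t^2\in\Gamma$, we get $t\sigma_4^2t\in\Gamma$.

Let $\omega_\emptyset\in L/\Gamma(S)$ be the trivial coset. The coset
$\omega_5=t\omega_\emptyset=t^{-1}\omega_\emptyset$ is fixed by
$\sigma_1,\sigma_2,\sigma_3,\sigma_4^2$. By (C) we may therefore define
$\omega_{\beta(5)}=\beta\omega_5$ for $\beta\in B_5$. The coset
$\omega_{45}=\Delta\omega_\emptyset=t\omega_4$ is fixed by
$\sigma_1,\sigma_2,\sigma_4$, which commute with $\Delta$, and by
$\sigma_3^2$, which commutes with $t$ and fixes $\omega_4$. Using (C)
again, we obtain cosets $\omega_I$ for the $16$ subsets
$I\subset\{1,\dots,5\}$ with at most two elements, such that
$\beta\omega_I=\omega_{\beta(I)}$.

It remains to see that $t$ maps this finite set into itself. It
exchanges $\omega_\emptyset$ and $\omega_5$. It also exchanges
$\omega_4$ and $\omega_{45}$, as
$t\omega_{45}=\Delta t^{-1}\omega_\emptyset=\sigma_4\omega_5$. Since
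$t$ commutes with $\sigma_1,\sigma_2,\sigma_3$, it exchanges $\omega_i$
and $\omega_{i5}$ for all $i\leq 4$, and only $t\omega_{34}$ is left to
consider. The element $\rho=t\sigma_4\sigma_3\sigma_2\sigma_1$ acts by
\[\omega_{12}\mapsto\omega_1\mapsto\omega_\emptyset\mapsto\omega_5
\mapsto\omega_{45}\mapsto t\omega_{34}.\]
The neighborhood of the chain $a,v_1,u_1,c,d$ is $S$ minus a disk, so
$\rho^5=T_{\partial S}$ by (A). This twist is central and lies in
$\Gamma$, hence fixes every coset. Thus $t\omega_{34}=\omega_{12}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main4}]
We apply Corollary \ref{criterion} to $\Gamma\leq H$ and the vertex
$b$. Let $f\in H$ fix $b$. Since $\Phi(b)=\pm1$ differs from its
negative, $f$ preserves the orientation of $b$. So it comes from
$\Mod(S')=\Pi\cdot\Mod(S)$, and by Lemma \ref{push}(1) it has the form
\eqref{decompose}. Now $0=\Phi(fv_2)=\Phi(T_b^kv_2)=\pm k$ in $\Z/4\Z$.
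Hence $T_b^k\in\Gamma$ and $m$ preserves $\Phi$. By Lemma \ref{cosets},
$f\in\Gamma$.

Next let $e$ be a neighbor of $b$. Both $\Phi(b)$ and $\Phi(e)$ are
odd, so for one choice of $\epsilon=\pm1$ the curve $v=T_b^\epsilon e$
has $\Phi(v)=0$. By (A), $e=T_v^\epsilon b$. Choose
$f\in\Mod(\Sigma_3)$ which fixes the oriented curve $b$ and maps $v_2$
to $v$. Then $\Phi\circ f$ agrees with $\Phi$ on $b$ and $v_2$. It is
therefore odd on $S$, which up to isotopy is the complement of
$N(b,v_2)$. By Lemma \ref{cosets}, after precomposing $f$ with an
element of $\Mod(S)$, the two structures agree on $S$ as well. Then
$f\in H$, and $f\in\Gamma$ because it fixes $b$. We conclude that
$e=fT_{v_2}^\epsilon b\in\Gamma b$.
\end{proof}

\end{document}
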